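\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main_theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\zed}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}

\title{Repeated lattices in coset tilings of $\zed^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Feldman, Propp and Robins asked whether every non-trivial tiling of $\zed^2$ by finitely many lattice cosets uses some lattice twice. We prove this for a class of tilings in which any number of primes, to any powers, may contribute non-cyclic quotients. The general question remains open.
\end{abstract}

\maketitle

\section{Introduction}
Mirsky and Newman, and independently Davenport and Rado, proved that a partition of $\zed$ into finitely many arithmetic progressions, at least two, repeats a modulus. Feldman, Propp and Robins \cite{FPR11} extended this to partitions of $\zed^n$ into Cartesian products of progressions, and observed that for general lattice cosets it fails when $n\geq 3$. For example, the four pairs
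\[
\{000,100\},\quad \{001,011\},\quad \{110,111\},\quad \{010,101\}
\]
partition $(\zed/2\zed)^3$ and are cosets of four different subgroups. They asked what happens in dimension two.

By a \emph{tiling} we mean a partition of $\zed^2$ into finitely many, and at least two, cosets $a+L$ of subgroups of finite index. For each tile we have
\[
\zed^2/L\cong \zed/d\zed\times\zed/N\zed,\qquad d\mid N,
\]
and we call $d$ the \emph{content} and $N$ the \emph{exponent} of the tile. Thus a prime divides the content exactly when the corresponding Sylow subgroup of $\zed^2/L$ is not cyclic. The \emph{content graph} of a set of tiles has for vertices the primes dividing at least one content. Distinct primes $p,q$ are joined if $pq$ divides the content of a single tile.

\begin{main_theorem}\label{main_result}
Suppose that the content graph of a tiling of $\zed^2$ has no cycle, and that no content is divisible by $6$. Then two of the tiles are translates of one another.
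\end{main_theorem}

No condition is placed on the exponents. The theorem applies, for instance, when each content is $1$ or a prime power, the prime varying with the tile. It also applies when all contents are composed of a fixed pair of primes other than $\{2,3\}$, or when each has the form $5^ap^b$, with the prime $p$ varying.

This falls short of a full answer to the question. We cannot treat a cycle in the graph, such as arises from a content with three prime factors, nor the edge $\{2,3\}$. Theorem \ref{technical_theorem} below shows that a counterexample must contain one of these configurations among the tiles of each maximal exponent.

The closest earlier work is that of Borodzik, Nguyen and Robins \cite{BNR16}, who developed the character sum approach to lattice tilings and obtained repeated lattices under hypotheses such as cyclicity. That two tiles always have the same \emph{index} is a case of the Herzog--Sch\"onheim conjecture, proved for nilpotent groups in \cite{BFF86} and for solvable groups in \cite{M26}. In dimension two this is much weaker, since many lattices share an index.

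Our first step is a form of the character argument of \cite{FPR11} and \cite{BNR16}. Such an argument cannot suffice alone, because cosets of distinct lattices satisfy linear identities with coefficients $\pm1$; see Appendix \ref{identity_appendix}. We bring in the disjointness of the tiles through a count on the tree of cyclic subgroups of $(\zed/q^e\zed)^2$.

\subsubsection*{Notation} The letters $p,q,r$ denote primes. For a function $\phi$ on a finite set containing $A$ we write $\langle A,\phi\rangle=\sum_{a\in A}\phi(a)$.

\section{Overview}
Suppose that a tiling has distinct lattices, and let $N$ be maximal under divisibility among its exponents. In this section we sketch the case in which $N$ is odd and square free.

A tile of exponent $N$ is then a product of sets $A_r\subset\F_r^2$, one for each $r\mid N$. The set $A_r$ is a point if $r$ divides the content, and a line otherwise. In each plane $\F_r^2$ take the difference of the indicators of two parallel lines, and multiply these functions together. The product has mean zero on every tile of exponent other than $N$, so we obtain a linear relation among the tiles of exponent $N$.

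Let $p$ be a vertex of the content graph with a single neighbour $q$. A line in $\F_p^2$ contributes a multiple of $p$ to the relation, so modulo $p$ only tiles that are points at $p$ remain. These are lines at every prime other than $p$ and $q$, and we may fix the directions of those lines. What is left is a family in $\F_q^2$ with at most one point and at most one line in each direction. We label each member by the position of its tile at the other primes. Members with the same label must be disjoint.

The relation forces a point to be present, together with a line through it in every direction, and it forces all these lines to have the same label. Since they meet, this is a contradiction.

When a higher power of $q$ divides $N$, the points and lines are replaced by cosets of cyclic subgroups of many sizes. These subgroups form a tree. A coset need no longer be cancelled only by cosets passing near it, since distant cosets may line up with it in particular directions. However, each distant coset can begin to do so at only one node of the tree, and each node supplies at most one coset. We show that this supply is too small to prevent two cosets with the same label from meeting.

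\section{The complete argument}
Fix a tiling whose lattices are distinct, and let $N$ be maximal under divisibility among its exponents. As there are at least two tiles, $N>1$. Write
\[
G=(\zed/N\zed)^2=\prod_{r\mid N}G_r,\qquad G_r=(\zed/r^{e_r}\zed)^2,
\]
and let $Z_r=\{z\in G_r: rz=0\}$, a group of order $r^2$. A cyclic subgroup of $G_r$ is \emph{maximal} if it has order $r^{e_r}$. Every cyclic subgroup lies in a maximal one.

If a tile $a+L$ has exponent $N$ and content $d$, then $L/N\zed^2$ is cyclic of order $N/d$. We regard the tile as a coset $A=\prod A_r$ of a cyclic subgroup $\prod H_r(A)$ of $G$. Here $H_r(A)$ is maximal exactly when $r\nmid d$. These cosets are disjoint, and their subgroups are distinct.

\subsection{The initial stage}
A \emph{test function at $r$} is a function on $G_r$ of the form
\[
\phi=\one_{z+M}-\one_{z+w+M},
\]
where $M$ is a maximal cyclic subgroup, $z\in G_r$ and $w\in Z_r\setminus M$. We call $M$ its direction.

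\begin{lemma}\label{test_lemma}
Let $B$ be a coset of a cyclic subgroup $H\subset G_r$, and let $\phi$ have direction $M$. Then $\langle B,\phi\rangle=0$ if $H\not\subset M$, and otherwise $\langle B,\phi\rangle\in\{0,\pm|H|\}$. Moreover, for any test functions $\phi_r$, $r\mid N$,
\begin{equation}\label{basic_relation}
\sum_{A}\prod_{r\mid N}\langle A_r,\phi_r\rangle=0,
\end{equation}
where $A$ runs over the tiles of exponent $N$.
\end{lemma}

\begin{proof}
The group $G_r/M$ is cyclic, and $w+M$ generates its subgroup of order $r$. If $H\not\subset M$, the image of $H$ contains $w+M$, so $B$ has equally many points in $z+M$ and $z+w+M$. If $H\subset M$, then $B$ lies in one coset of $M$.

Let $\phi=\prod\phi_r$. Its sum vanishes over every coset of a subgroup of $G$ that contains some $Z_r$. This applies to $G$ itself. It also applies to the image in $G$ of a tile of exponent $N'\neq N$: since $N\nmid N'$, the subgroup $N'G$ contains some $Z_r$. A tile is equidistributed over its image, so $\phi$, viewed as a periodic function on $\zed^2$, has mean zero on each such tile. Splitting the mean of $\phi$ over $\zed^2$ according to the tiles gives (\ref{basic_relation}).
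\end{proof}

Fix $p\mid N$. Choose a tile $A^0$ of exponent $N$ with $|H_p(A^0)|$ least, and put $K_r=H_r(A^0)$ for every $r$. Suppose that the direction $M$ of $\phi_p$ contains $K_p$. The subgroups of $M$ form a chain, so any $H_p(A)\subset M$ contains $K_p$. We may therefore divide (\ref{basic_relation}) by $|K_p|$ and reduce modulo $p$, obtaining
\begin{equation}\label{reduced_relation}
\sum_{A:\,H_p(A)=K_p}\frac{\langle A_p,\phi_p\rangle}{|K_p|}\prod_{r\neq p}\langle A_r,\phi_r\rangle\equiv0\pmod p.
\end{equation}

Let $\Gamma_N$ be the content graph of the tiles of exponent $N$.

\begin{lemma}\label{isolated_lemma}
The graph $\Gamma_N$ has a vertex, and it has no isolated vertex.
\end{lemma}

\begin{proof}
Otherwise take $p$ to be an isolated vertex, or any prime factor of $N$ if there is no vertex. Then every tile in (\ref{reduced_relation}) has $H_r(A)$ maximal for all $r\neq p$. Choose each $\phi_r$ with direction containing $K_r$ and with $z\in A_r^0$. Since the subgroups are distinct, only $A^0$ contributes. Its contribution is $\prod_{r\neq p}|K_r|$, which is not divisible by $p$.
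\end{proof}

From now on let $p$ be an odd vertex of $\Gamma_N$ with exactly one neighbour $q$. The tiles in (\ref{reduced_relation}) have content divisible by $p$, so they have $H_r(A)$ maximal for all $r\notin\{p,q\}$. In particular $K_r$ is maximal for these $r$.

\begin{definition}
Let $A$ be a tile of exponent $N$ with $H_r(A)=K_r$ for all $r\neq q$. We call $B=A_q$ a \emph{piece}, and we denote its subgroup by $H_B$. Its \emph{label} is
\[
x_B=(A_r)_{r\neq q}\in X=\prod_{r\neq q}G_r/K_r.
\]
\end{definition}

For $x\in G_r/K_r$ let $u_r(x)$ be the vector over $\F_p$ with coordinates $\langle x,\phi\rangle/|K_r|\in\{0,\pm1\}$, where $\phi$ runs over the test functions at $r$ whose direction contains $K_r$. For $x\in X$ put
\[
v(x)=\bigotimes_{r\neq q}u_r(x_r).
\]
Let $V$ be the tensor product in which these vectors lie, and write $v_B=v(x_B)$. The pieces have the following properties.
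\begin{enumerate}
\item[(P1)] There is at least one piece, and the cyclic subgroups $H_B\subset G_q$ are distinct.
\item[(P2)] Distinct pieces with the same label are disjoint.
\item[(P3)] For every test function $\phi$ at $q$ we have $\sum_B\langle B,\phi\rangle v_B=0$.
\end{enumerate}
The first two express that the lattices are distinct and the tiles disjoint. Each coordinate of the third is an instance of (\ref{reduced_relation}), divided by $\prod_{r\neq p,q}|K_r|$.

We need to know that short relations among the $v(x)$ are rare. The next lemma is proved in Appendix \ref{label_appendix}.

\begin{lemma}\label{label_lemma}
\textup{(a)} The vectors $v(x)$, $x\in X$, are non-zero and distinct, and no three of them are proportional.

\textup{(b)} Let $q=2$ and $p\geq5$. If $\sum c(x)v(x)=0$ and the number of non-zero $c(x)$ is between $1$ and $5$, then this number is $3$ or $5$, and the non-zero $c(x)$ are all equal.
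\end{lemma}

\subsection{The inductive count}
The goal of this section is the following.

\begin{proposition}\label{main_prop}
Properties \textup{(P1)--(P3)} cannot hold if $q$ is odd, nor if $q=2$ and $p\geq5$.
\end{proposition}

Write $Z=Z_q$. Choose a piece $B_0$ of least size, and translate all pieces so that $0\in B_0$. This preserves (P1)--(P3). A piece is \emph{centred} if it meets $Z$.

A \emph{node} is a non-zero cyclic subgroup $H\subset G_q$, and its \emph{children} are the nodes containing it with index $q$. We say that $H$ \emph{carries} the piece $B$ if $H_B=H$.

Two nodes, neither of which contains the other, generate a non-cyclic subgroup, and this contains $Z$. Centred pieces carried by such nodes therefore meet. By (P2),
\begin{equation}\label{different_labels}
\text{centred pieces carried by incomparable nodes have different labels.}
\end{equation}

Let $W$ be the space of functions $\F_q\to V$ modulo constant functions. Write $a\delta_c\in W$ for the function equal to $a$ at $c$ and to zero elsewhere. For each node $H$ choose $w\in Z\setminus H$, depending only on $H\cap Z$. Then $H+Z$ is the disjoint union of the cosets $H+cw$, $c\in\F_q$. Set
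\[
f(H)=\sum_{c\in\F_q}\ \sum_{B\subset H+cw}|B|\,v_B\,\delta_c\ \in W,
\]
and let $g(H)$ be the same sum restricted to pieces with $H_B\neq H$. Put $\kappa(H)=1$ if $H$ carries a centred piece $B$, and $\kappa(H)=0$ otherwise. In these two cases respectively,
\begin{equation}\label{own_piece}
f(H)=g(H)+|H|\,v_B\,\delta_j\ \text{ for some } j,\qquad\qquad f(H)=g(H).
\end{equation}

\begin{definition}
A node $H$ is \emph{dead} if $f(H)=0$, and \emph{live} otherwise. A piece $B$ \emph{enters} at $H$ if $H_B\subset H$ and $qb$ generates $H$ for $b\in B$. Let $m(H)$ be the number of pieces that enter at $H$.
\end{definition}

By (P3) and Lemma \ref{test_lemma}, every maximal node is dead. The condition for entering does not depend on $b$, since $qH_B\subset qH$. A piece enters at no more than one node, and a centred piece enters at none.

\begin{lemma}\label{step_lemma}
A non-maximal node $H$ has $q$ children. For each child $H'$,
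\[
g(H')=f(H)+\sum_{B\text{ enters at }H}|B|\,v_B\,\delta_{c(B,H')},
\]
where, for each $B$, the map $H'\mapsto c(B,H')$ is a bijection from the children to $\F_q$.
\end{lemma}

\begin{proof}
Let $C=\{z:qz\in H\}$. Since $H\subset qG_q$, the quotient $C/H$ is a plane over $\F_q$. The children correspond to the $q$ lines through its origin other than $(H+Z)/H$, and each child satisfies $H'+Z=C$.

The pieces counted in $g(H')$ are thus those with $H_B\subset H$ and $B\subset C$. Take such a piece and $b\in B$. If $qb\in qH$, then $B\subset H+Z$, and $B$ makes the same contribution to $g(H')$ as to $f(H)$. Otherwise $B$ enters at $H$. In this case the $q$ points $b-cw$ lie one on each of the $q$ lines above, which gives the bijection.
\end{proof}

For a node $R$, let $T(R)$ be the set of nodes $H\supset R$ such that all nodes between $R$ and $H$, inclusive, are live. Define the \emph{excess} of $R$ by
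\[
e(R)=\sum_{H\in T(R)}\big(m(H)+\kappa(H)-1\big).
\]
A dead node has excess zero, while for a live node
\begin{equation}\label{excess_recursion}
e(H)=m(H)+\kappa(H)-1+\sum_{H'\text{ child of }H}e(H').
\end{equation}
If $B_0\neq\{0\}$ we call $H_{B_0}$ the \emph{starting node}. If $B_0=\{0\}$, all $q+1$ nodes of order $q$ are starting nodes.

\begin{lemma}\label{supply_lemma}
A starting node $R$ has $e(R)\leq0$.
\end{lemma}

\begin{proof}
Suppose that $B$ enters at $H\in T(R)$. Then $B$ is not centred, so $B\neq B_0$. By (P1) and the choice of $B_0$ we have $|H_B|\geq|R|$. Both groups lie in the cyclic group $H$, so $R\subset H_B\subset H$, and hence $H_B\in T(R)$. Each node carries at most one piece, and each piece enters at most once. Therefore
\[
\sum_{H\in T(R)}m(H)\leq\sum_{H\in T(R)}(1-\kappa(H)).\qedhere
\]
\end{proof}

We now bound the excess from below, beginning with odd $q$. Two facts about $W$ will be used when $q\geq3$.
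\begin{enumerate}
\item[(W1)] If $a\delta_j=a'\delta_{j'}$ then $a=a'$, and both vanish if $j\neq j'$. This remains true when $V$ is replaced by a quotient.
\item[(W2)] If $E\neq0$ and $c\neq c'$, then $E\delta_c-E\delta_{c'}$ is not of the form $a\delta_j$.
\end{enumerate}
For (W2), note that the first function takes the values $E,-E,0$, which are distinct as $p$ is odd, while the second takes at most two values.

\begin{lemma}\label{odd_lemma}
If $q$ is odd, every live node has excess at least $1$.
\end{lemma}

\begin{proof}
Let $H$ be live, with $\ell$ live children. By (\ref{excess_recursion}) and downward induction on $|H|$, it suffices to show that $m(H)+\ell\geq2$.

Suppose that $m(H)=0$. Then $g(H')=f(H)\neq0$ for every child. By (\ref{own_piece}), a dead child carries a centred piece $B$ with $q|H|v_B\delta_j=-f(H)$. By (W1) and Lemma \ref{label_lemma}(a), this determines the label of $B$. So (\ref{different_labels}) allows at most one dead child, and $\ell\geq q-1\geq2$.

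Suppose that $m(H)=1$ and $\ell=0$. Let $B$ be the entering piece, put $E=|B|v_B\neq0$, and index the children by $c=c(B,H')$. Then
\[
f(H)+E\delta_c+a_c\delta_{j(c)}=0,\qquad c\in\F_q,
\]
where $a_c=q|H|v_{B_c}$ if the child carries a centred piece $B_c$, and $a_c=0$ otherwise. Subtracting two of these equations and using (W2), we see that no $a_c$ vanishes and that the $j(c)$ are distinct. Reducing modulo the line spanned by $E$ and using (W1), we find that every $a_c$ is a multiple of $E$. The $q\geq3$ pieces $B_c$ have different labels by (\ref{different_labels}), contrary to Lemma \ref{label_lemma}(a).
\end{proof}

When $q=2$ the argument above breaks down, and we keep track of the nodes of excess zero. Identify $W$ with $V$ by sending $a\delta_0$ to $a$ and $a\delta_1$ to $-a$.

\begin{definition}
A vector is \emph{simple at $H$} if it has the form
\[
s\,v(x)\qquad\text{or}\qquad s\,(v(x)-v(x')),
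\]
where $s\in\F_p^\times$ and $x\neq x'$ are labels of centred pieces carried by nodes containing $H$. We call these two expressions a \emph{single} and a \emph{pair}.
\end{definition}

\begin{lemma}\label{simple_lemma}
Let $q=2$ and $p\geq5$. Let $H_0,H_1$ be incomparable nodes, and let $y_i$ be zero or simple at $H_i$.

\textup{(a)} If $y_0=y_1$ then both are zero.

\textup{(b)} If $y_0-y_1$ is a non-zero multiple of some $v(a)$, then $y_0+y_1$ is simple at every node contained in both $H_0$ and $H_1$.
\end{lemma}

\begin{proof}
By (\ref{different_labels}), the expressions for $y_0$ and $y_1$ involve disjoint sets of labels.

For (a), suppose that both are simple. Their difference is a relation with two, three or four terms. By Lemma \ref{label_lemma}(b) it has three terms, with equal coefficients. One of the expressions is then a pair, whose coefficients are opposite. This is a contradiction.

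For (b), write $y_0-y_1-t\,v(a)=0$ and collect terms. If all coefficients vanish, then one $y_i$ is a single and the other is zero, and we are done. Otherwise we have a relation with at most five terms, so it has three or five, with equal coefficients. Any pair must therefore involve the label $a$. Hence there is at most one pair, and the relation has exactly three terms.

Up to interchanging $y_0$ and $y_1$, two possibilities remain. In the first, $y_0=s\,v(b)$ and $y_1=-s\,v(c)$, so that $y_0+y_1$ is a pair. In the second,
\[
y_0=s\,(v(b)-v(a)),\qquad y_1=-s\,v(c),\qquad v(a)+v(b)+v(c)=0,
\]
so that $y_0+y_1=2s\,v(b)$ is a single.
\end{proof}

\begin{lemma}\label{even_lemma}
Let $q=2$ and $p\geq5$. Every node $H$ has $e(H)\geq0$. If $e(H)=0$, then either $g(H)$ is simple at $H$, or $H$ is dead and $g(H)=0$.
\end{lemma}

\begin{proof}
For dead nodes this follows from (\ref{own_piece}). Let $H$ be live, and assume inductively that the lemma holds for its children $H_0$ and $H_1$.

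Suppose that $m(H)=0$. Then $g(H_0)=g(H_1)=f(H)\neq0$. By Lemma \ref{simple_lemma}(a), the children cannot both have excess zero, so (\ref{excess_recursion}) gives $e(H)\geq0$. If $e(H)=0$, then $\kappa(H)=0$ and one child $H_i$ has excess zero. Thus $g(H)=f(H)=g(H_i)$ is simple at $H_i$, and hence at $H$.

Suppose that $m(H)\geq1$. Again $e(H)\geq0$. Equality requires that $m(H)=1$, that $\kappa(H)=0$, and that both children have excess zero. If $B$ is the entering piece, Lemma \ref{step_lemma} then gives
\[
g(H_0)-g(H_1)=\pm2|B|\,v_B,\qquad g(H_0)+g(H_1)=2g(H).
\]
By Lemma \ref{simple_lemma}(b), $g(H)$ is simple at $H$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main_prop}]
Suppose first that $B_0\neq\{0\}$. The starting node $R$ has $g(R)=0$ and $f(R)=|B_0|v_{B_0}\delta_0\neq0$. By Lemma \ref{odd_lemma} or Lemma \ref{even_lemma} its excess is positive, contrary to Lemma \ref{supply_lemma}.

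Now suppose that $B_0=\{0\}$. The starting nodes are pairwise incomparable, and each has $g(R)=v_{B_0}\delta_0\neq0$ and $e(R)\leq0$. If $q$ is odd, they are all dead by Lemma \ref{odd_lemma}. By (\ref{own_piece}) and (W1), each carries a centred piece $B$ with $q\,v_B=-v_{B_0}$. These pieces have the same label, contrary to (\ref{different_labels}). If $q=2$, Lemma \ref{even_lemma} shows that $v_{B_0}$ is simple at every starting node, contrary to Lemma \ref{simple_lemma}(a).
\end{proof}

\subsection{Proof of Theorem \ref{main_result}}
Lemma \ref{isolated_lemma} and Proposition \ref{main_prop} together give the following statement, which holds with no hypothesis on the contents.

\begin{main_theorem}\label{technical_theorem}
Suppose that a tiling of $\zed^2$ has distinct lattices, and let $N$ be maximal under divisibility among its exponents. The content graph $\Gamma_N$ of the tiles of exponent $N$ is non-empty and has no isolated vertex. If a vertex $p$ has exactly one neighbour $q$, then $p=2$ or $(p,q)=(3,2)$.
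\end{main_theorem}

\begin{proof}[Proof of Theorem \ref{main_result}]
Suppose that the lattices are distinct. The graph $\Gamma_N$ is a subgraph of the content graph, so it has no cycle. By Theorem \ref{technical_theorem} it has a component that is a tree with at least two vertices. This tree has two leaves, one of which is an odd prime. Theorem \ref{technical_theorem} shows that this leaf is $3$ and that its neighbour is $2$. Then some content is divisible by $6$, contrary to hypothesis.
\end{proof}

\appendix

\section{Short relations among labels}\label{label_appendix}
We prove Lemma \ref{label_lemma}. It is an analogue of the classical description of short vanishing sums of roots of unity, for which see \cite{LL00}. We begin with one prime.

\begin{lemma}\label{one_prime_lemma}
Let $c:G_r/K_r\to\F_p$ be non-zero, with $\sum_xc(x)u_r(x)=0$. The support of $c$ has at least $r$ elements, and if it has exactly $r$ then $c$ is constant on it. If $K_r$ is maximal, then $c$ is invariant under the subgroup of order $r$ in $G_r/K_r$.
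\end{lemma}

\begin{proof}
The relation says that, for every maximal cyclic $M\supset K_r$, every $w\in Z_r\setminus M$ and every $z$, the sums of $c$ over the $r$ cosets $z+jw+M$, $j\in\F_r$, are equal. If $K_r$ is maximal, all the assertions follow.

Otherwise, suppose that the support has at most $r$ elements, and translate so that it contains the zero coset. At least $r$ cyclic subgroups contain $K_r$ with index $r$. Each non-zero coset $x$ generates, together with $K_r$, a larger group, and if this group is cyclic it contains exactly one of those subgroups. So we may choose one of them, $K'$, that arises from no $x$ in the support.

Take a maximal cyclic $M\supset K'$. It contains no coset of the support except zero. The sum of $c$ over each $jw+M$ is therefore $c(0)\neq0$. Hence each of these $r$ cosets contains exactly one element of the support, and $c$ takes the value $c(0)$ there.
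\end{proof}

\begin{proof}[Proof of Lemma \ref{label_lemma}]
By Lemma \ref{one_prime_lemma} each $u_r(x)$ is non-zero, and so each $v(x)$ is non-zero. If $v(x)$ and $v(x')$ are proportional, then so are $u_r(x_r)$ and $u_r(x'_r)$ for every $r$. For odd $r$ this forces $x_r=x_r'$. If the factor $r=2$ is present, then $K_2$ is maximal. So either $x'_2=x_2$, or $x'_2$ is the translate of $x_2$ by the element of order two, in which case $u_2(x'_2)=-u_2(x_2)$. Since $p$ is odd, this proves (a).

In (b) all factors belong to odd primes, and $K_3$ is maximal if the factor $r=3$ is present. We prove the assertion for every non-empty set of factors, by induction on its size. For one factor it follows from Lemma \ref{one_prime_lemma}.

For several factors, let $r\geq5$ be the largest prime, and write the relation as
\[
\sum_{y\in G_r/K_r}h(y)\otimes u_r(y)=0,\qquad h(y)=\sum_{x'}c(x',y)\,v'(x'),
\]
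where $v'$ is the tensor product over the remaining primes. Suppose that every $h(y)$ vanishes. By induction, each $y$ that occurs accounts for at least three terms. So only one $y$ occurs, and the assertion follows by induction.

Suppose that some $h(y)\neq0$. For each linear functional $\xi$, the numbers $\xi(h(y))$ are the coefficients of a relation among the $u_r(y)$. Lemma \ref{one_prime_lemma} shows that $r=5$ and that exactly five values of $y$ occur, with one term each. It also shows that $\xi(h(y))$ is the same at these five values, for every $\xi$. Thus the five vectors $h(y)$ are equal. There is no relation with two terms among the $v'(x')$, so the five terms have the same $x'$ and the same coefficient.
\end{proof}

\section{A signed identity}\label{identity_appendix}
We record why disjointness has to be used. In $\F_2^2$ let $\delta$ be the indicator of the origin, and let $\ell_1,\ell_2,\ell_3$ be the indicators of the three lines through it. Then $\ell_3'=1-\ell_3$ is also the indicator of a line. In $\F_3^2$ define $\delta'$ and $m_1,\ldots,m_4$ in the same way as $\delta$ and the $\ell_i$. We have
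\[
\delta+\ell_1+\ell_2-\ell_3'=3\delta,\qquad 1-m_1-m_2-m_3-m_4=-3\delta',
\]
so that on $(\zed/6\zed)^2$,
\[
(\delta+\ell_1+\ell_2-\ell_3')\otimes\delta'+\delta\otimes(1-m_1-m_2-m_3-m_4)=0.
\]
This is a relation with coefficients $\pm1$ among cosets of nine distinct lattices.

\end{document}
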